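\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\Large\bf Accidental degeneracy in 3D radial potentials}\\
{\small\bf From H\'enon's parabola to a quantum Bertrand theorem:}\\
{\small\bf classification and applications}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The levels of the hydrogen atom and of the isotropic oscillator depend on the radial and orbital quantum numbers only through one principal quantum number. We prove a converse at a fixed value of Planck's constant, for continuous potentials with a mild behavior at the origin. No symmetry operator is assumed and no value of the energies is prescribed. A confining radial potential with a principal quantum number is harmonic. A non-confining one, whose Laplacian keeps one sign outside some ball, is Keplerian. This settles in particular the case of all potentials generated by a spherical mass distribution. The proof is carried out in H\'enon's variables: the degeneracy of a non-confining potential forces a large-scale affine limit of its curve to be an isochrone parabola. As an application, the multiplicities $1,3,6,10,\dots$ characterize the oscillator among radial potentials. Under the same sign condition at infinity, the multiplicities $1,4,9,16,\dots$ characterize Coulomb's law.
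\end{abstract}

\tableofcontents

\section{Introduction}

The bound states of a particle in a radial potential $V$ are labelled by a number of nodes $n$ and an angular momentum $\ell$. Rotational invariance gives the energy $E_{n,\ell}$ a multiplicity $2\ell+1$. Two potentials do much better: $E_{n,\ell}$ is a function of $n+\ell$ in the Kepler potential, and of $2n+\ell$ in the harmonic one. These are also the two potentials whose bounded classical orbits are all closed, by Bertrand's theorem \cite{Bertrand}. It is therefore widely expected that no other potential has such an accidental degeneracy, and this is sometimes quoted as established (see e.g.\ \cite[app.~C]{GS}). It does not follow from the classical theorem, because Planck's constant is fixed and the degeneracy is only a countable set of equalities. The question has been approached in two ways, one algebraic and the other spectral.

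The algebraic approach starts from the hidden symmetries found by Pauli \cite{Pauli}, Fock \cite{Fock}, and Jauch and Hill \cite{JH}. One assumes a structure that would produce the degeneracy and looks for the potentials that carry it. This has been done for factorizations of the radial equation by ladder operators \cite{LLZ,WZ}, and for a scheme of exact solvability \cite{GPR}. The two expected potentials come out each time. These results say nothing about a degeneracy for which no such structure is given.

The spectral approach deals with the levels themselves. Its main result, and the closest one to ours, is due to Baumgartner, Grosse and Martin \cite{BGM,GM}. If $\Delta V$ has one sign for \emph{all} $r>0$, then $E_{n+1,\ell}-E_{n,\ell+1}$ has that sign. If $V$ is everywhere convex or everywhere concave in $r^2$, then $E_{n+1,\ell}$ and $E_{n,\ell+2}$ are ordered in the same way. Each of the two known degeneracies thus characterizes its potential within a class defined by a global sign condition. Other principal quantum numbers are not addressed. On the sphere, Engman \cite{Engman} showed that multiplicities single out the round metric among surfaces of revolution, and Zelditch \cite{Zelditch} studied general metrics. Hanin and Zelditch \cite{HZ} then asked whether the semiclassical oscillator is characterized by its multiplicities. The spectral uniqueness theorem of Datchev, Hezari and Ventura \cite{DHV} needs the values of the energies as $\hbar\to0$.

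Our starting point comes from stellar dynamics. H\'enon \cite{Henon} drew $r^2V$ as a function of $r^2$. In this plane an orbit is a straight line, whose slope is the energy and whose intercept is minus the squared angular momentum. The radial period is independent of the angular momentum exactly when the curve is a parabola. Simon-Petit, Perez and Duval \cite{SPD} gave a new proof of this fact, classified the parabolas under affine transformations, and obtained Bertrand's theorem as a consequence of isochrony. We carry this idea over to the Schr\"odinger equation, and we determine the potentials that have a principal quantum number. The answer covers confining potentials, and non-confining ones whose Laplacian keeps one sign outside some ball. Non-confining potentials whose Laplacian changes sign at arbitrarily large distances are not covered.

Section \ref{sec2} contains the geometry. After the definitions (sec.~\ref{sec21}), we prove an inequality between four levels whose equality case is the oscillator (sec.~\ref{sec22}). We then use affine transformations to look at H\'enon's curve from far away (sec.~\ref{sec23}). The limit is a parabola, and this determines the principal quantum number of a non-confining potential (sec.~\ref{sec24}).

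Section \ref{sec3} passes from the principal quantum number to the potential, and ends with the classification, theorem \ref{main}. Section \ref{sec4} applies it to gravitational potentials and to multiplicities. Two appendices gather the analytic tools.

\section{The geometry of degenerate spectra}\label{sec2}

\subsection{H\'enon's variables for bound states}\label{sec21}

We consider $H=-\Delta+V(r)$ in $\mathbb R^3$. Any fixed value of $\hbar$ reduces to this case by rescaling $V$.

\begin{definition}
A real potential $V$ is \emph{admissible} if it is continuous on $(0,\infty)$ and bounded below on $[1,\infty)$, and if, as $r\to0$, $r^2V(r)\to0$ and $V(r)$ has a limit in $[-\infty,+\infty]$. It has a \emph{signed tail} if $rV(r)$ is convex or concave on some half-line $[R,\infty)$.
\end{definition}

Since $\Delta V=(rV)''/r$, a signed tail means that the source of $V$ keeps one sign outside a ball. This holds, for instance, when $V$ is given at large $r$ by a formula made of real powers, exponentials and logarithms.

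Let $V$ be admissible. For each $\eta>0$ we have $V\ge-\eta r^{-2}-C_\eta$. By Hardy's inequality the forms
\[
h_\ell[u]=\int_0^\infty\Big(u'^2+\frac{\ell(\ell+1)}{r^2}u^2+Vu^2\Big)dr
\]
are closed and bounded below on $\mathcal Q=\{u\in H^1_0(0,\infty):\int V_+u^2<\infty\}$, with core $C_c^\infty(0,\infty)$. They define the radial operators $H_\ell$.

We use the following standard facts \cite{RS,Agmon}. The bottom $\Sigma\in(-\infty,+\infty]$ of the essential spectrum of $H_\ell$ does not depend on $\ell$, and equals $\lim_{r\to\infty}V$ when this limit exists. The eigenvalues $E_{0,\ell}<E_{1,\ell}<\cdots$ below $\Sigma$ are simple and strictly increasing in $\ell$. The eigenfunction $u_{n,\ell}$ changes sign $n$ times, and $e^{\delta r}u_{n,\ell}\in\mathcal Q$ for some $\delta>0$. We call $V$ \emph{confining} when $\Sigma=+\infty$, and we write $\eps_\ell=E_{0,\ell}$.

\begin{definition}
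An admissible potential is a \emph{Bertrand potential} if each $H_\ell$ has infinitely many eigenvalues below $\Sigma$, and if there are coprime positive integers $p,q$ and an integer $\ell_0\ge1$ such that
\begin{equation}\label{deg}
E_{n+p,\ell}=E_{n,\ell+q}\qquad\text{for all }n\ge0,\ \ell\ge\ell_0 .
\end{equation}
We call $\nu=p/q$ its \emph{index}.
\end{definition}

Condition \eqref{deg} says that $E_{n,\ell}$ depends only on the principal quantum number $qn+p\ell$. We require it only for large $\ell$. The two known examples are, with $\omega,\mu>0$ and $c\in\mathbb R$,
\[
\begin{array}{lll}
V_{\rm ha}=c+\omega^2r^2, & E_{n,\ell}=c+\omega(4n+2\ell+3), & \nu=\frac12,\\[4pt]
V_{\rm ke}=c-\mu/r, & E_{n,\ell}=c-\frac14\mu^2(n+\ell+1)^{-2},\quad & \nu=1 .
\end{array}
\]

In our units H\'enon's variables are
\[
x=r^2,\qquad Y(x)=x\,V(\sqrt x).
\]
With $r=e^t$, $u=r^{1/2}w$ and $\lambda=\ell+\frac12$, one has
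\begin{equation}\label{form}
h_\ell[u]-E\|u\|^2=\int_{\mathbb R}\Big(\dot w^2+\big[Y(x)-Ex+\lambda^2\big]w^2\Big)dt .
\end{equation}
As in the classical problem, the curve $Y$ is compared with the line $Ex-\lambda^2$. For $E<\Sigma$ and real $\lambda\ge\frac12$, let $\cN(E,\lambda)$ be the largest dimension of a subspace of $C_c^\infty(\mathbb R)$ on which the right-hand side of \eqref{form} is negative definite. It is non-increasing in $\lambda$, and $\cN(E,\ell+\frac12)=\#\{n:E_{n,\ell}<E\}$.

\begin{lemma}\label{count}
Let $V$ be a Bertrand potential. Put $\lambda_0=\ell_0+\frac12$ and $\Phi(E)=\cN(E,\lambda_0)+\nu\lambda_0$. Then
\[
\big|\cN(E,\lambda)-(\Phi(E)-\nu\lambda)_+\big|\le p\qquad\text{for all }E<\Sigma,\ \lambda\ge\lambda_0 .
\]
\end{lemma}

\begin{proof}
By \eqref{deg}, $\cN(E,\lambda_0+kq)=(\cN(E,\lambda_0)-kp)_+$ for each integer $k\ge0$. So the two functions of $\lambda$ agree at these points. Both are monotone and vary by at most $p$ from one point to the next.
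\end{proof}

\subsection{An inequality between four levels}\label{sec22}

The next lemma bounds the mean of H\'enon's variable $x$ from both sides. The upper bound is due to Bertlmann and Martin \cite{BM}.

\begin{lemma}\label{four}
Let $V$ be admissible, and suppose that $E_{0,\ell+2}\le E_{1,\ell}<\Sigma$ for some $\ell\ge0$. Then
\[
\eps_{\ell+2}-2\eps_{\ell+1}+\eps_\ell\ge0,
\]
with equality only if $V$ is harmonic.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be the normalized ground states of $H_\ell$ and $H_{\ell+2}$, and put $\bar x=\int r^2u^2dr$. We have $ru\in\mathcal Q$, and the equation of $u$ gives $h_\ell[ru]-\eps_\ell\bar x=\int u^2=1$. Using $ru$ as a trial function for $H_{\ell+1}=H_\ell+(2\ell+2)r^{-2}$, we get
\begin{equation}\label{upper}
(\eps_{\ell+1}-\eps_\ell)\,\bar x\le2\ell+3 .
\end{equation}
By assumption $H_\ell-\eps_{\ell+2}$ is non-negative on the orthogonal complement of $u$. Since $H_\ell=H_{\ell+2}-(4\ell+6)r^{-2}$,
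\[
-(4\ell+6)\int\frac{v^2}{r^2}=h_\ell[v]-\eps_{\ell+2}\ge-(\eps_{\ell+2}-\eps_\ell)\Big(\int uv\Big)^2 .
\]
The Cauchy--Schwarz inequality gives $(\int uv)^2\le\bar x\int v^2/r^2$, hence
\begin{equation}\label{lower}
(\eps_{\ell+2}-\eps_\ell)\,\bar x\ge4\ell+6 .
\end{equation}
The claimed inequality follows from \eqref{upper} and \eqref{lower}.

If it is an equality, so is \eqref{upper}, and $ru$ is the ground state of $H_{\ell+1}$. With $2\omega=\eps_{\ell+1}-\eps_\ell>0$, this reads $u'/u=(\ell+1)/r-\omega r$. Then
$V-\eps_\ell=u''/u-\ell(\ell+1)r^{-2}=\omega^2r^2-\omega(2\ell+3)$.
\end{proof}

\begin{corollary}\label{half}
A Bertrand potential of index $\frac12$ is confining.
\end{corollary}

\begin{proof}
The sequence $(\eps_\ell)_{\ell\ge\ell_0}$ is strictly increasing, and convex by lemma \ref{four}. It is therefore unbounded, while it stays below $\Sigma$.
\end{proof}

\subsection{The affine group action at large distances}\label{sec23}

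Let $V$ be a non-confining Bertrand potential with a signed tail. For large $r$ put $M(r)=r^2V'(r+)$, the mass given by Gauss' theorem. Since $dM=r\,d\big((rV)'\big)$, the function $M$ is monotone. It eventually keeps one sign, so $V$ is eventually monotone and tends to the finite limit $\Sigma$. We subtract a constant so that $\Sigma=0$.

There are bound states for every $\ell$, so \eqref{form} shows that $-r^2V$ is unbounded above as $r\to\infty$. Hence we can fix $R$ so that, on $[R,\infty)$,
\begin{equation}\label{tail}
M\text{ is finite, positive and monotone},\qquad V(r)=-\int_r^\infty\frac{M(s)}{s^2}\,ds .
\end{equation}

We now act on H\'enon's curve by a transvection $Y\mapsto Y-c_jx$ and by dilations of the two axes. The scales must be chosen with some care, in the manner of P\'olya peaks, since $V$ need not behave like a power of $r$.

\begin{lemma}\label{scales}
There are sequences $R_j\to\infty$, $K_j\to\infty$ and $c_j\le0$, an open interval $J$ and a number $h_0\ge0$ with the following properties. The functions
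\[
y_j(x)=\frac{Y(R_j^2x)-c_jR_j^2x}{K_j}
\]
converge locally uniformly on $(0,\infty)$ to a function $y$. Moreover, for each $\xi\in J$:
\begin{enumerate}
\item $E_j:=c_j+\xi K_j/R_j^2<0$;
\item $\sup_x(\xi x-y(x))>h_0$;
\item for each $h>h_0$ and all large $j$, the sets $\{x:\xi x-y_j(x)\ge h\}$ lie in a compact subset of $(0,\infty)$ that does not depend on $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $x=\rho^2$.

\smallskip\noindent{\bf When $M$ is non-decreasing}, \eqref{tail} gives $M(r)/r\le-V(r)\to0$. We can therefore choose $R_j\to\infty$ with $M(r)/r\le2M(R_j)/R_j$ for all $r\ge R_j$. Put $c_j=V(R_j)$ and $K_j=R_jM(R_j)$. For $\rho\ge R/R_j$,
\[
\frac{y_j(\rho^2)}{\rho^2}=\int_1^\rho\frac{M(R_js)}{M(R_j)}\,\frac{ds}{s^2}.
\]
The ratio of masses lies in $[0,1]$ for $s\le1$ and in $[1,2s]$ for $s\ge1$. So the $y_j$ are locally equi-Lipschitz, and a subsequence converges. The integral is also at least $1-1/\rho$.

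Take $J=(0,1)$ and $h_0=0$. Property 1 holds because $E_j\le(\xi-1)M(R_j)/R_j$. Property 2 holds because $y(1)=0$. For $\rho\ge R/R_j$ we have $\xi x-y_j\le\rho-(1-\xi)\rho^2$. For $\rho\le R/R_j$ we have $\xi x-y_j\le\rho^2+K_j^{-1}\sup_{r\le R}|r^2V|$, which tends to $0$ uniformly. This gives property 3.

\smallskip\noindent{\bf When $M$ is non-increasing}, \eqref{tail} gives $-V\le M/r$, that is $(rV)'\ge0$. Put $z(r)=-r^2V(r)$ and $\bar z(r)=\sup_{s\le r}z(s)$. Then $z(r)/r$ is non-increasing on $[R,\infty)$ and $\bar z\to\infty$. In particular
\begin{equation}\label{zbar}
z(\rho r)\le\bar z(r)\max(1,\rho)\qquad(r\ge R,\ \rho>0).
\end{equation}

We claim that $\limsup_{r\to\infty}\bar z(2r)/\bar z(r)>1$. Suppose instead that this ratio tends to $1$. Fix an integer $k$ with $k\log2>2\pi\nu\sqrt2$, and let $K$ be large. For $0\le i\le k$, let $r_i$ be the first radius where $z=K(1+i/k)$. Since $\bar z(r_{i+1})/\bar z(r_i)\ge1+1/(2k)$, we have $r_{i+1}\ge4r_i$ for large $K$. Take $E=-K/r_k^2$. By \eqref{zbar}, with $\rho=r/r_k$,
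\[
Er^2+z(r)\le2K\max(1,\rho)-K\rho^2\le2K .
\]
Thus $\cN(E,\sqrt{2K})=0$, and lemma \ref{count} gives $\cN(E,\lambda_0)\le\nu\sqrt{2K}+p$.

On the other hand, on each of the $k$ disjoint intervals $[r_i/2,r_i]$, $0\le i<k$, we have $z\ge K/2$ and $|E|r^2\le K/16$. So the bracket in \eqref{form}, with $\lambda=\lambda_0$, is at most $-K/4$ there. These intervals have length $\log2$ in the variable $t$. Trial functions supported in them give
\[
\cN(E,\lambda_0)\ge k\Big(\frac{\sqrt K\log2}{2\pi}-1\Big).
\]
For large $K$ this contradicts the choice of $k$, and the claim is proved.

Choose $\eta>0$ and $R_j\to\infty$ with $\bar z(2R_j)\ge(1+4\eta)\bar z(R_j)$. Put $c_j=0$ and $K_j=\bar z(R_j)$. By \eqref{zbar}, $-y_j(\rho^2)\le\max(1,\rho)$ for all $\rho>0$. On $[R/R_j,\infty)$ the functions $y_j(\rho^2)/\rho$ are negative, concave and locally uniformly bounded, so a subsequence converges locally uniformly.

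Take $J=(-\eta,0)$ and $h_0=1$. Property 1 is clear. Property 2 follows from $\max_{1\le x\le4}(-y_j)\ge1+4\eta$. Finally, $\xi x-y_j>1$ forces $1\le\rho\le1/|\xi|$, which is property 3.
\end{proof}

These transformations produce a small Planck constant $K_j^{-1/2}$. For the limit curve, we introduce the Legendre transform and the radial action
\[
m(\xi)=\max_x\,(\xi x-y(x)),\qquad
\cA(\xi,h)=\frac1{2\pi}\int_0^\infty\big(\xi x-y(x)-h\big)_+^{1/2}\,\frac{dx}x .
\]
For $\xi\in J$ and $h>h_0$, the set $\{\xi x-y\ge h\}$ is compact by property 3. So both quantities are finite, and $m(\xi)>h_0$.

\begin{lemma}\label{action}
For $\xi\in J$ and $h>h_0$, we have $\cA(\xi,h)=\nu\big(\sqrt{m(\xi)}-\sqrt h\big)_+$.
\end{lemma}

\begin{proof}
Take $E=E_j$ and $\lambda^2=K_jh$. After a translation of $t$, the bracket in \eqref{form} becomes $K_j(y_j-\xi x+h)$. Since $dt=dx/(2x)$, Weyl's law (lemma \ref{weyl}) gives $K_j^{-1/2}\cN(E_j,\sqrt{K_jh})\to\cA(\xi,h)$. By lemma \ref{count},
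\[
\big(K_j^{-1/2}\Phi(E_j)-\nu\sqrt h\big)_+\longrightarrow\cA(\xi,h)\qquad\text{for every }h>h_0 .
\]
The limit is positive exactly when $h<m(\xi)$. Hence $K_j^{-1/2}\Phi(E_j)$ converges, and its limit is $\nu\sqrt{m(\xi)}$.
\end{proof}

\subsection{H\'enon's parabola and the index}\label{sec24}

The action in lemma \ref{action} is a function of the energy plus a function of the angular momentum. This is the isochrone property. We shall use its geometric form.

\begin{theorem}[H\'enon \cite{Henon}; {\cite[theorem B.1]{SPD}}]\label{henon}
Let $f$ be real analytic on an interval, with $f''>0$. Suppose that for each point $x_0$ there is a number $\varpi(x_0)$ with the following property: whenever the tangent at $x_0$, raised by $\delta>0$, cuts the graph twice, the two abscissas differ by $\varpi(x_0)\sqrt\delta$. Then the graph of $f$ is an arc of a parabola.
\end{theorem}

The limit $y$ is not yet known to be smooth or convex. We obtain both properties by Abel inversion, a classical tool for Bertrand's theorem \cite{Tik}.

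\begin{proposition}\label{index}
A non-confining Bertrand potential with a signed tail has index $\nu=1$.
\end{proposition}

\begin{proof}
{\bf The chords.} Let $\xi\in J$ and $h_0<h<m(\xi)$, and put $S=\{x:\xi x-y(x)>h\}$. Integrate $\cA(\xi,k)(k-h)^{-1/2}$ over $k>h$, using $\int_h^\infty(a-k)_+^{1/2}(k-h)^{-1/2}dk=\frac\pi2(a-h)_+$. Lemma \ref{action} and an integration by parts give
\begin{equation}\label{abel}
\int_0^\infty(\xi x-y-h)_+\frac{dx}x=4\nu\int_h^{m(\xi)}\sqrt{1-h/k}\;dk .
\end{equation}
The right-hand side is differentiable in $h$. The one-sided derivatives of the left-hand side therefore agree, which means that $\{\xi x-y=h\}$ has measure zero. It follows that the left-hand side is also differentiable in $\xi$, with derivative $|S|$. The function $m$ is convex, hence continuous, and the right-hand side has a non-zero derivative with respect to $m$. So $m$ is differentiable on $J$. The two derivatives of \eqref{abel} are
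\begin{equation}\label{chords}
\int_S\frac{dx}x=4\nu\,\operatorname{arccosh}\sqrt{\frac{m(\xi)}h},\qquad
|S|=4\nu\,m'(\xi)\sqrt{1-\frac h{m(\xi)}} .
\end{equation}

\smallskip\noindent{\bf Convexity.} A maximizer of $\xi x-y$ is a subgradient of $m$ at $\xi$. It is thus unique and equal to $m'(\xi)$. The function $m'$ is continuous, since $m$ is convex and differentiable.

Suppose that $m'$ were a constant $x_0$. Then $y(x)-y(x_0)\ge\xi'(x-x_0)$ for all $x$ and all $\xi'\in J$. This gives $m(\xi)-(\xi x-y)\ge\delta|x-x_0|$ for some $\delta>0$, and so $|S|\le2(m(\xi)-h)/\delta$. That contradicts \eqref{chords} as $h\uparrow m(\xi)$. Hence $I=m'(J)$ is an interval with non-empty interior. The graph of $y$ has a global supporting line at each point of $I$, so $y$ is convex on $I$.

\smallskip\noindent{\bf Analyticity.} Fix $\xi$ such that $x_0=m'(\xi)$ is interior to $I$, and put $h=m(\xi)/\cosh^2s$. As $s\downarrow0$ the set $S$ shrinks to $x_0$. For small $s$ it is therefore an interval $(x_-,x_+)$ contained in $I$, and \eqref{chords} reads
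\[
x_+/x_-=e^{4\nu s},\qquad x_+-x_-=4\nu x_0\tanh s .
\]
Solving for $x_\pm$, we find $x_\pm=X(\pm s)$, and the graph of $y$ near $x_0$ is the curve
\begin{equation}\label{curve}
x=X(s)=\frac{4\nu x_0\tanh s}{1-e^{-4\nu s}},\qquad
\frac{\xi x-y}{m(\xi)}=Z(s)=\frac1{\cosh^2s}.
\end{equation}
Both $X$ and $Z$ are real analytic on $\mathbb R$, with $X'(0)=2\nu x_0>0$, $Z'(0)=0$ and $Z''(0)<0$. So $y$ is analytic near $x_0$, with $y''>0$.

\smallskip\noindent{\bf The parabola.} Restrict $y$ to a small interval around $x_0$. When a raised tangent cuts this arc twice, the global supporting lines at the two intersections show that the corresponding set $S$ is the interval between them. The second identity in \eqref{chords} is then the hypothesis of theorem \ref{henon}, and the arc is a parabola. As $(X,Z)$ are affine coordinates, we get
\begin{equation}\label{parab}
(aX+bZ)^2+cX+dZ+e=0,\qquad ad\ne bc,
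\end{equation}
for small $s$, and then for all real $s$ by analytic continuation.

As $s\to-\infty$ we have $X\sim4\nu x_0\exp(4\nu s)$ and $Z\sim4\exp(2s)$, so $e=0$. As $s\to+\infty$ we have $(X,Z)\to(4\nu x_0,0)$, so $c=-4\nu x_0a^2$. Since $ad\neq bc$, this forces $c\ne0$. Let again $s\to-\infty$ in \eqref{parab}. There are two possibilities for the tangent at the origin.
\begin{itemize}
\item If $d\ne0$, then $X/Z\to-d/c\neq0$, and $\nu=\frac12$.
\item If $d=0$, then $b\ne0$ and $X/Z^2\to-b^2/c\neq0$, and $\nu=1$.
\end{itemize}
These are the straight and the laid parabolas of \cite{SPD}. The first is excluded by corollary \ref{half}.
\end{proof}

\section{Classification of Bertrand potentials}\label{sec3}

\subsection{Introduction and motivation}

A large-scale limit cannot detect a change of $V$ in a bounded region, nor a rapidly decaying one. To recover $V$ itself we must use the exactness of \eqref{deg}. In sec.~\ref{sec32} and \ref{sec33}, $V$ is a non-confining Bertrand potential with a signed tail, normalized as in \eqref{tail}. Its index is $1$ by proposition \ref{index}. We identify first its tail and then its core. Confining potentials are treated in sec.~\ref{sec34} by a trace formula.

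\subsection{The Keplerian tail}\label{sec32}

The next lemma is a localized version of the level ordering theorem of \cite{BGM}. It relies on the fact that states of large angular momentum hardly visit the core.

\begin{lemma}\label{keptail}
There is $\mu>0$ such that $V(r)=-\mu/r$ for $r\ge R$.
\end{lemma}

\begin{proof}
Let $\ell$ be large, $a=\ell+1$ and $E=E_{1,\ell}=E_{0,\ell+1}$. Take $\varphi=u_{1,\ell}$ and $\chi=u_{0,\ell+1}$, both positive near $0$. Put $P=\varphi\chi$ and $W=\varphi\chi'-\varphi'\chi$. The equations
\[
\varphi''=\Big(V-E+\frac{a(a-1)}{r^2}\Big)\varphi,\qquad
\chi''=\Big(V-E+\frac{a(a+1)}{r^2}\Big)\chi
\]
give, by direct differentiation,
\[
W'=\frac{2aP}{r^2},\qquad
\Big(\varphi'\chi'+EP-\frac{a^2P}{r^2}-\frac{aW}r\Big)'=VP' .
\]
All boundary terms vanish, at $0$ by lemma \ref{origin} and at infinity by exponential decay. Since $P$ changes sign once, $W$ first increases from $0$ and then decreases to $0$. Hence $W>0$. We also get
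\[
\int_0^\infty VP'\,dr=0,\qquad\int_0^\infty P'\,dr=0,\qquad
\int_0^\infty\frac{P'}r\,dr=\int_0^\infty\frac{P}{r^2}\,dr=0 .
\]
Put $D=V-c+M(R)/r$, with $c$ chosen so that $D(R)=0$. Then $\int_0^\infty DP'=0$, and $D'=(M-M(R))/r^2$ beyond $R$. As $M=O(r)$, two integrations by parts give
\[
\int_R^\infty DP'\,dr=-\frac1{2a}\int_R^\infty(M-M(R))\,W'\,dr=\frac1{2a}\int_{(R,\infty)}W\,dM .
\]
The measure $dM$ has one sign. Therefore
\begin{equation}\label{wron}
\frac1{2a}\int_{(R,\infty)}W\,|dM|=\Big|\int_0^RDP'\,dr\Big| .
\end{equation}

Fix $R<R_1<R_2<R_3$. For large $\ell$, lemma \ref{origin} gives $P>0$ and $2\ell+1\le rP'/P\le2\ell+5$ on $(0,R_3]$. Since $r^2D$ is bounded on $(0,R]$, the right-hand side of \eqref{wron} is at most
\[
C(2\ell+5)P(R)\int_0^R\Big(\frac rR\Big)^{2\ell+1}\frac{dr}{r^3}\le C'P(R),
\]
where $C'$ does not depend on $\ell$. For $r\in[R_2,R_3]$,
\[
\frac{W(r)}{2a}\ge\int_{R_1}^{R_2}\frac{P(s)}{s^2}\,ds\ge\Big(\frac1{R_1}-\frac1{R_2}\Big)\Big(\frac{R_1}R\Big)^{2\ell+1}P(R).
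\]
Dividing \eqref{wron} by $P(R)$ and letting $\ell\to\infty$, we obtain $|dM|([R_2,R_3])=0$. So $M$ is a constant $\mu$ on $(R,\infty)$, and \eqref{tail} concludes the proof.
\end{proof}

\subsection{The Keplerian core}\label{sec33}

A level contains a nearly circular state, which almost ignores the core. It also contains very eccentric states, which enter the core. The equality of their energies leaves no freedom there.

\begin{lemma}\label{core}
We have $V(r)=-\mu/r$ for all $r>0$.
\end{lemma}

\begin{proof}
Put $D=V+\mu/r$. This function vanishes beyond $R$, and $r^2D$ is bounded. A superscript $0$ refers to the potential $-\mu/r$. Let $E_N$ be the common value of the $E_{n,\ell}$ with $n+\ell+1=N$ and $\ell\ge\ell_0$. Recall that $E_N^0=-\mu^2/(4N^2)$.

\smallskip\noindent{\bf Circular states.} Let $u$ and $u^0$ be the positive normalized ground states for $\ell=N-1$. By the variational principle,
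\[
\int Du^2\le E_N-E_N^0\le\int D\,(u^0)^2 .
\]
Fix any $R'>R$. For large $N$, lemma \ref{origin} applies on $(0,R'+1]$. Then $u$ increases there, so $u(R')\le1$, and $u(r)\le(r/R')^{N-1}$ for $r\le R'$. The same holds for $u^0$. Thus $|E_N-E_N^0|\le C(R/R')^{2N-2}$. Since $R'$ is arbitrary,
\begin{equation}\label{super}
E_N-E_N^0=O(e^{-KN})\qquad\text{for every }K>0 .
\end{equation}

\smallskip\noindent{\bf Eccentric states.} We now fix $\ell\ge\ell_0$. We take it so large that lemma \ref{origin} applies on $(0,R]$ to both potentials, and that $\ell(\ell+1)r^{-2}\ge|D|+\mu/r$ there. Let $u_N$ and $u_N^0$ be the normalized eigenfunctions with this $\ell$ and energies $E_N$ and $E_N^0$. Green's formula on $(R,\infty)$ gives
\begin{equation}\label{green}
\big|u_N'u_N^0-u_N(u_N^0)'\big|(R)\le|E_N-E_N^0| .
\end{equation}

We need a lower bound for $|u_N(R)|$. Below, $C$ denotes constants that do not depend on $N$. Since $\ell(\ell+1)r^{-2}+V\ge-\mu/r$, we have $|E_N|\le\mu\int u_N^2/r$. Put $r_N=2\mu/|E_N|$, which is of order $N^2$ by \eqref{super}. The region $r>r_N$ contributes at most $1/r_N$ to $\int u_N^2/r$, so
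\begin{equation}\label{mass}
\int_0^{r_N}\frac{u_N^2}r\,dr\ge\frac1{r_N}.
\end{equation}
On $[R,r_N]$ the equation gives $|u_N''|\le C|u_N|/r$. The function $G=u_N'^2+u_N^2/r$ therefore satisfies $G'\le Cr^{-1/2}G$, and so $G\le e^{CN}G(R)$ on this interval. By lemma \ref{origin}, $G(R)\le Cu_N(R)^2$, and $u_N^2/r\le u_N(R)^2/R$ on $(0,R]$. Together with \eqref{mass}, these bounds give $|u_N(R)|\ge e^{-CN}$. The same argument applies to $u_N^0$.

\smallskip\noindent{\bf The Weyl functions.} Let $\zeta(E)$ be the logarithmic derivative at $R$ of the solution of the radial equation that is square integrable near $0$. This solution is unique up to a factor, because $\ell\ge1$ and $r^2V\to0$. By our choice of $\ell$, the Dirichlet operator on $(0,R)$ is bounded below by $\pi^2/R^2$. So $\zeta$ and $\zeta^0$ are analytic on $\mathbb C\setminus[\pi^2/R^2,\infty)$, and in particular near $0$.

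Dividing \eqref{green} by $|u_Nu_N^0|(R)$, we get $|\zeta(E_N)-\zeta^0(E_N^0)|\le e^{CN}|E_N-E_N^0|$. By \eqref{super},
\[
(\zeta-\zeta^0)\Big(-\frac{\mu^2}{4N^2}\Big)=O(e^{-N}).
\]
An analytic function with a zero of finite order at $0$ cannot be this small. Hence $\zeta=\zeta^0$. The Borg--Marchenko theorem (theorem \ref{bm}), in the variable $R-r$, gives $D=0$ on $(0,R)$.
\end{proof}

\subsection{Confining potentials}\label{sec34}

Here no sign condition is imposed on the tail. As in Engman's work on surfaces of revolution \cite{Engman}, we use traces at fixed angular momentum. Their differences telescope under \eqref{deg}.

Let $\Pi$ be the measure on Brownian loops $\gamma:[0,1]\to(0,\infty)$ described in appendix \ref{appB}. For $\tau>0$ and $\ell\geq1$, put
\[
A(\gamma)=\int_0^1\frac{ds}{\gamma_s^2},\qquad
X_\tau(\gamma)=\tau\int_0^1V(\sqrt\tau\,\gamma_s)\,ds,\qquad
g_\ell=e^{-\ell(\ell+1)A}.
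\]
Since $V\ge-r^{-2}-C$ and $\ell(\ell+1)\ge2$, we have
\begin{equation}\label{dom}
e^{-X_\tau}\le e^{A+C\tau},\qquad0\le e^A(g_\ell-g_{\ell+q})\le C_{\ell,q}\min(1,A).
\end{equation}
The last function is $\Pi$-integrable (lemma \ref{loops}). For a confining admissible potential, lemma \ref{trace} gives
\begin{equation}\label{tr}
\sum_{n\ge0}\big(e^{-\tau E_{n,\ell}}-e^{-\tau E_{n,\ell+q}}\big)=\int e^{-X_\tau}(g_\ell-g_{\ell+q})\,d\Pi .
\end{equation}

\begin{lemma}\label{conf}
A confining Bertrand potential has index $\frac12$, and $\eps_\ell$ is an affine function of $\ell$ for $\ell\ge\ell_0$.
\end{lemma}

\begin{proof}
Let $\ell\ge\ell_0$ and $\tau\to0$. Since $r^2V\to0$, we have $X_\tau\to0$ on every loop. By \eqref{dom}, the right-hand side of \eqref{tr} tends to $\int(g_\ell-g_{\ell+q})\,d\Pi$. This number does not depend on $V$. For $V=r^2$ the left-hand side is $e^{-(2\ell+3)\tau}(1-e^{-2q\tau})/(1-e^{-4\tau})$, so the number is $q/2$. For our Bertrand potential the left-hand side is $\sum_{n<p}e^{-\tau E_{n,\ell}}$, which tends to $p$. Hence $q=2p$, and $(p,q)=(1,2)$.

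Put $f_\ell=g_\ell-g_{\ell+2}$. Then $\int f_\ell\,d\Pi=1$, and \eqref{tr} becomes
\begin{equation}\label{tr2}
\int(1-e^{-X_\tau})f_\ell\,d\Pi=1-e^{-\tau\eps_\ell}.
\end{equation}
We remove the contribution of distant loops by forming
\[
\kappa=\frac{f_\ell}{4\ell+6}-\frac{f_{\ell+1}}{4\ell+10}.
\]
The first term is $A$ times the mean of $e^{-\alpha A}$ over $\alpha\in[\ell(\ell+1),(\ell+2)(\ell+3)]$. Both ends of this interval increase with $\ell$. It follows that
\begin{equation}\label{kappa}
0<\kappa\le Ce^{-A}\min(1,A^2).
\end{equation}
By \eqref{tr2},
\begin{equation}\label{vl}
\lim_{\tau\to0}\int\frac{1-e^{-X_\tau}}\tau\,\kappa\,d\Pi=\frac{\eps_\ell}{4\ell+6}-\frac{\eps_{\ell+1}}{4\ell+10}=:v_\ell\int\kappa\,d\Pi,
\end{equation}
where $\int\kappa\,d\Pi=\frac1{4\ell+6}-\frac1{4\ell+10}$.

Fix $\delta>0$. By \eqref{dom}, \eqref{kappa} and lemma \ref{loops}, the loops with $\sqrt\tau\max\gamma>\delta$ contribute $O(\tau^{1/2})$ to the integral on the left of \eqref{vl}. The other loops see only the values of $V$ on $(0,\delta]$. If $V\ge b$ on that interval, they satisfy $1-e^{-X_\tau}\ge1-e^{-b\tau}$, and so $v_\ell\ge b$. Likewise, $V\le b$ on $(0,\delta]$ implies $v_\ell\le b$.

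Since $V$ has a limit $V(0)\in[-\infty,+\infty]$, this limit is finite and equals $v_\ell$. Then \eqref{vl} says that $(\eps_\ell-V(0))/(4\ell+6)$ does not depend on $\ell\ge\ell_0$.
\end{proof}

\subsection{The quantum Bertrand theorem}

We can now state the classification.

\begin{theorem}\label{main}
Let $V$ be an admissible potential with infinitely many bound states for each $\ell$. Suppose that, for some rational $\nu>0$, the energies $E_{n,\ell}$ with $n\ge0$ and $\ell$ large enough depend only on $n+\nu\ell$.
\begin{enumerate}
\item If $V$ is confining, then $\nu=\frac12$ and $V(r)=c+\omega^2r^2$, with $\omega>0$.
\item If $V$ is not confining and has a signed tail, then $\nu=1$ and $V(r)=c-\mu/r$, with $\mu>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first case, lemma \ref{conf} gives $E_{1,\ell_0}=E_{0,\ell_0+2}$ and $\eps_{\ell_0+2}-2\eps_{\ell_0+1}+\eps_{\ell_0}=0$. This is the equality case of lemma \ref{four}. The second case follows from proposition \ref{index} and lemmas \ref{keptail} and \ref{core}.
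\end{proof}

\section{Applications}\label{sec4}

\subsection{Gravitational potentials}

All our hypotheses hold automatically when the source of the potential is non-negative.

\begin{corollary}\label{grav}
Let $V$ be radial, and suppose that $\Delta V$ is a non-negative, locally finite measure on $\mathbb R^3$. Then $V$ is a Bertrand potential if and only if this measure is a non-zero point mass at the origin or has a non-zero constant density.
\end{corollary}

\begin{proof}
By Gauss' theorem, $r^2V'(r+)$ is non-negative and non-decreasing. So $V$ is continuous and non-decreasing, $rV$ is convex, and $V=O(1/r)$ near $0$. Thus $V$ is admissible with a signed tail, and theorem \ref{main} applies. The converse is given by the two examples of sec.~\ref{sec21}.
\end{proof}

\subsection{The multiplicities determine the force}

The distinct eigenvalues of $H$ below $\Sigma$ are called its levels, and are numbered $N=0,1,2,\dots$ in increasing order. In the next statement, the quantum numbers of the states are not assumed to be known.

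\begin{theorem}\label{mult}
Let $V$ be admissible.
\begin{enumerate}
\item If level $N$ has multiplicity $\frac12(N+1)(N+2)$ for every $N\ge0$, then $V$ is harmonic.
\item If level $N$ has multiplicity $(N+1)^2$ for every $N\ge0$, and $V$ has a signed tail, then $V$ is Keplerian.
\item If the first three levels are equally spaced and have multiplicities $1$, $3$ and $6$, then $V$ is harmonic.
\end{enumerate}
\end{theorem}

\begin{proof}
A pair $(n,\ell)$ contributes $2\ell+1$ to the multiplicity of its level. Its predecessors $(n-1,\ell)$ and $(n,\ell-1)$, when defined, belong to lower levels.

In case 1, we show by induction that level $N$ consists of the pairs with $2n+\ell=N$. Assume this below $N$, and let $(n,\ell)$ belong to level $N$. Then $2n+\ell\ge N$. Looking at its predecessors, we see that either $2n+\ell=N$, or $\ell=0$ and $2n=N+1$. The pairs of the first kind have total weight $\frac12(N+1)(N+2)$. The pair of the second kind has weight $1$, and exists only for odd $N$. For odd $N$ every pair of the first kind has weight at least $3$, so none can be traded for it. This completes the induction. Hence $V$ is a Bertrand potential of index $\frac12$. It is confining by corollary \ref{half}, and harmonic by theorem \ref{main}.

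In case 2, the same induction shows that only pairs with $n+\ell=N$ can belong to level $N$. Their total weight is $(N+1)^2$, so all of them do. Theorem \ref{main} applies with $\nu=1$.

In case 3, the induction of case 1 shows that the three levels are $\eps_0$, $\eps_1$ and $\eps_2=E_{1,0}$. Lemma \ref{four} concludes the proof.
\end{proof}

The first statement answers the question of Hanin and Zelditch \cite{HZ} for radial potentials. It needs only one value of $\hbar$, and no analyticity or upper bound on the growth. At a fixed $\hbar$, spherical symmetry cannot be dropped. Indeed, if $v$ is one of the anharmonic potentials of McKean and Trubowitz \cite{MT}, which are isospectral to $x^2$ on the line, then $v(x_1)+v(x_2)+v(x_3)$ has the levels and multiplicities of the oscillator.

\subsection{Other dimensions}

The proof of theorem \ref{main} uses only the operators $H_\ell$ with $\ell\in\ell_0+\mathbb N$, and never the fact that $\ell_0$ is an integer. In $\mathbb R^d$, the radial operators are obtained by replacing $\ell$ with $\ell+\frac{d-3}2$. Theorem \ref{main} therefore holds for every $d\ge2$, a signed tail still meaning that $rV$ is eventually convex or concave. Spherical harmonics of positive degree span a space of dimension at least $2$, so the counting argument above is unchanged. Hence theorem \ref{mult} holds as well, with the multiplicities of the $d$-dimensional oscillator and hydrogen atom.

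\section{Conclusion}

We have asked which radial potentials have a principal quantum number at a fixed value of Planck's constant. The results are the following.
\begin{enumerate}
\item For a non-confining potential with a signed tail, the degeneracy makes an affine limit of H\'enon's curve an isochrone parabola. The principal quantum number is then $n+\ell$ (proposition \ref{index}).
\item A confining Bertrand potential is harmonic, and a non-confining one with a signed tail is Keplerian (theorem \ref{main}).
\item Among spherical mass distributions, only the point mass and the homogeneous medium give such a degeneracy (corollary \ref{grav}).
\item The list of multiplicities identifies the oscillator among admissible potentials, and Coulomb's law among those with a signed tail. The oscillator is also identified by its first three levels and their multiplicities (theorem \ref{mult}).
\end{enumerate}

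One case remains open: that of non-confining potentials whose source changes sign at arbitrarily large distances. Corollary \ref{half} excludes the index $\frac12$ for them, but lemmas \ref{scales} and \ref{keptail} use the sign of the tail.

\appendix
\section*{Appendix}

\section{Useful lemmas}\label{appA}

\begin{lemma}\label{origin}
Let $V$ be admissible with $\Sigma=0$, and let $R>0$. For all large $\ell$, every eigenfunction $u$ of $H_\ell$ with negative energy has no zero in $(0,R]$ and satisfies $\ell\le ru'/u\le\ell+2$ there.
\end{lemma}

\begin{proof}
The negative eigenvalues are bounded below uniformly in $\ell$. So $|Y-Ex|\le B$ for $r\le R$, with $B$ independent of $\ell$ and $E$. Suppose that $2\ell\ge B$ and $\ell\ge1$. In the variables of \eqref{form}, for $t\le\log R$, we have $\ddot w=Qw$ with $(\lambda-1)^2\le Q\le(\lambda+1)^2$.

By Hardy's inequality, $w$ and $\dot w$ are square integrable near $-\infty$. The function $w\dot w$ is thus integrable there. It is also strictly increasing, so it is positive. Hence $g=\dot w/w$ is finite and positive on $(-\infty,\log R]$, and $\dot g=Q-g^2$.

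If $g<\lambda-1$ at some point, then $g$ becomes negative at an earlier time. If $g>\lambda+1$ at some point, then $g$ blows up at an earlier time. Both are impossible. Since $ru'/u=g+\frac12$, the lemma follows.
\end{proof}

\begin{lemma}[Weyl's law]\label{weyl}
Let $Q_j$ be continuous functions on $\mathbb R$ that are non-negative outside a compact interval $T$ and converge uniformly to $Q$ on $T$. Let $K_j\to\infty$. Then the number of negative eigenvalues of $-d^2/dt^2+K_jQ_j$ is $K_j^{1/2}\big(\pi^{-1}\int_T(-Q)_+^{1/2}dt+o(1)\big)$.
\end{lemma}

\begin{proof}
Cut $T$ into finitely many intervals and use Dirichlet--Neumann bracketing. The two outer half-lines have no negative eigenvalue. On an interval of length $L$, a constant potential $-b\le0$ has $L\sqrt b/\pi+O(1)$ negative eigenvalues, for either boundary condition. Replace $Q_j$ by its maximum or its minimum on each interval and let $j\to\infty$. This gives the lower and upper Riemann sums of the integral. It remains to refine the partition.
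\end{proof}

\begin{theorem}[Borg, Marchenko; see \cite{Benn}]\label{bm}
Let $q_1$ and $q_2$ be real and locally integrable on $[0,b)$, with $0<b\le\infty$, and in the limit point case at $b$. For non-real $E$, let $\psi_i$ be a non-zero square integrable solution of $-\psi''+q_i\psi=E\psi$. If $\psi_1'(0)/\psi_1(0)=\psi_2'(0)/\psi_2(0)$ for all such $E$, then $q_1=q_2$ almost everywhere.
\end{theorem}

\section{Loop integrals}\label{appB}

Let $b$ be the Brownian bridge from $0$ to $0$ in unit time, for the generator $d^2/dr^2$. Let $\Pi$ be the image of $(4\pi)^{-1/2}d\rho\otimes\mathbb P(db)$ under $\gamma=\rho+b$, restricted to the loops that stay in $(0,\infty)$. For $U$ continuous and bounded below on $(0,\infty)$, the Feynman--Kac formula with a Dirichlet condition \cite{Simon} and Brownian scaling give
\begin{equation}\label{fk}
\operatorname{Tr}e^{-\tau(-d^2/dr^2+U)}=\int\exp\Big(-\tau\int_0^1U(\sqrt\tau\,\gamma_s)\,ds\Big)d\Pi .
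\end{equation}

\begin{lemma}\label{loops}
We have $\int\min(1,A)\,d\Pi<\infty$, and
\[
\int_{\{\max\gamma>L\}}\min(1,A^2)\,d\Pi=O(L^{-3})\qquad\text{as }L\to\infty .
\]
\end{lemma}

\begin{proof}
The variable $\beta=\max|b|$ has moments of all orders. If $\rho\ge2\beta$, then $A\le4/\rho^2$, and $\max\gamma>L$ implies $\rho>2L/3$. This region contributes a finite amount to the first integral and $O(L^{-3})$ to the second. If $\rho<2\beta$, then $\max\gamma>L$ implies $\beta>L/3$. This region contributes at most $\mathbb E[2\beta]$ to the first integral, and at most $\mathbb E[2\beta\,;\beta>L/3]=O(L^{-3})$ to the second.
\end{proof}

\begin{lemma}\label{trace}
Formula \eqref{tr} holds for every confining admissible potential, all $\ell,q\ge1$ and all $\tau>0$.
\end{lemma}

\begin{proof}
The two traces may be infinite when $V$ grows slowly, so we first replace $V$ by $V+\eta r^2$ with $\eta>0$. They are then finite, and \eqref{tr} follows from \eqref{fk} by subtraction. As $\eta\downarrow0$, the right-hand side converges, by \eqref{dom} and lemma \ref{loops}.

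The left-hand side equals $\tau\int\Xi_\eta(E)e^{-\tau E}dE$, where
\[
\Xi_\eta(E)=\cN_\eta(E,\ell+\tfrac12)-\cN_\eta(E,\ell+q+\tfrac12)\ge0
\]
and $\cN_\eta$ is the counting function of $V+\eta r^2$. By the min-max principle on $C_c^\infty(0,\infty)$, each eigenvalue decreases to the corresponding one for $V$. Thus $\Xi_\eta\to\Xi_0$ pointwise, with $\Xi_\eta(E)\le\cN(E,\ell+\frac12)<\infty$. So the integrals over $E\le E_*$ converge for each $E_*$.

The rest of the integral is at most $e^{-\tau E_*/2}\int\Xi_\eta(E)e^{-\tau E/2}dE$. This last integral is bounded uniformly in $\eta$, by the formula at time $\tau/2$ and \eqref{dom}. Letting $E_*\to\infty$ concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{BGM} B. Baumgartner, H. Grosse, A. Martin, The Laplacian of the potential and the order of energy levels, Phys. Lett. B 146 (1984) 363; Order of levels in potential models, Nucl. Phys. B 254 (1985) 528.

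\bibitem{Benn} C. Bennewitz, A proof of the local Borg--Marchenko theorem, Commun. Math. Phys. 218 (2001) 131.

\bibitem{BM} R. A. Bertlmann, A. Martin, Inequalities on heavy quark-antiquark systems, Nucl. Phys. B 168 (1980) 111.

\bibitem{Bertrand} J. Bertrand, Th\'eor\`eme relatif au mouvement d'un point attir\'e vers un centre fixe, C. R. Acad. Sci. Paris 77 (1873) 849.

\bibitem{DHV} K. Datchev, H. Hezari, I. Ventura, Spectral uniqueness of radial semiclassical Schr\"odinger operators, arXiv:1010.4835.

\bibitem{Engman} M. Engman, New spectral characterization theorems for $S^2$, Pacific J. Math. 154 (1992) 215.

\bibitem{Fock} V. Fock, Zur Theorie des Wasserstoffatoms, Z. Phys. 98 (1935) 145.

\bibitem{GS} F. Gleisberg, W. P. Schleich, Factorization with a logarithmic energy spectrum of a central potential, arXiv:2202.08092.

\bibitem{GM} H. Grosse, A. Martin, \emph{Particle Physics and the Schr\"odinger Equation}, Cambridge University Press, 1997.

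\bibitem{GPR} N. Gurappa, P. K. Panigrahi, T. Soloman Raju, Quantum equivalent of the Bertrand's theorem, arXiv:quant-ph/9905011.

\bibitem{HZ} B. Hanin, S. Zelditch, Interface asymptotics of eigenspace Wigner distributions for the harmonic oscillator, arXiv:1901.06438.

\bibitem{Henon} M. H\'enon, L'amas isochrone I, Ann. Astrophys. 22 (1959) 126.

\bibitem{JH} J. M. Jauch, E. L. Hill, On the problem of degeneracy in quantum mechanics, Phys. Rev. 57 (1940) 641.

\bibitem{LLZ} Y. F. Liu, Y. A. Lei, J. Y. Zeng, Factorization of the radial Schr\"odinger equation and four kinds of raising and lowering operators of hydrogen atoms and isotropic harmonic oscillators, Phys. Lett. A 231 (1997) 9.

\bibitem{MT} H. P. McKean, E. Trubowitz, The spectral class of the quantum-mechanical harmonic oscillator, Commun. Math. Phys. 82 (1982) 471.

\bibitem{Pauli} W. Pauli, \"Uber das Wasserstoffspektrum vom Standpunkt der neuen Quantenmechanik, Z. Phys. 36 (1926) 336.

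\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics}, vols. II and IV, Academic Press, 1975 and 1978.

\bibitem{Simon} B. Simon, \emph{Functional Integration and Quantum Physics}, Academic Press, 1979.

\bibitem{SPD} A. Simon-Petit, J. Perez, G. Duval, Isochrony in 3D radial potentials, Commun. Math. Phys. 363 (2018) 605; arXiv:1804.11282.

\bibitem{Tik} Y. Tikochinsky, A simplified proof of Bertrand's theorem, Am. J. Phys. 56 (1988) 1073.

\bibitem{WZ} Z.-B. Wu, J.-Y. Zeng, Extension of Bertrand's theorem and factorization of the radial Schr\"odinger equation, arXiv:quant-ph/9812077.

\bibitem{Zelditch} S. Zelditch, Maximally degenerate Laplacians, Ann. Inst. Fourier 46 (1996) 547.

\end{thebibliography}

\end{document}
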